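# Undecidability of minimization in polynomial differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact reduction of systems of polynomial ordinary differential equations (ODEs) by polynomial aggregation. The new variables are polynomials in the old ones, they obey a polynomial system of their own, and given observables are polynomials in them. For linear aggregation, a smallest reduced system is known to be computable. We prove that for polynomial aggregation it is not. If the reduction must hold for all initial values, it is undecidable whether even one equation can be saved, already for one fixed quadratic vector field. For a single initial value, it is undecidable whether 80 equations suffice, and the least size cannot be approximated within any factor below 3/2. Both decision problems are complete among recursively enumerable problems. In particular, no computable degree bound makes a template-based search for reductions complete.

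## 1. Introduction

Polynomial ODEs describe reaction networks, fluid limits of stochastic processes and the continuous modes of hybrid systems. Such models often have far more variables than there are quantities of interest. An exact reduction replaces the variables by fewer aggregated ones, which evolve autonomously and still determine those quantities. This raises two computational questions.

1. *Minimality*: can a given system be reduced at all?
2. *Minimization*: what is the least number of equations that suffices?

For linear aggregation, both questions have algorithmic answers. Boreale [4] computes a minimal linear aggregation of an initial value problem. Ovchinnikov et al. [15] compute a minimal one that is valid for all initial values and preserves given linear observables.

For polynomial systems it is natural to let the aggregation be polynomial too, and this can give smaller models. Nonlinear aggregation has been studied at least since Li, Rabitz and Tóth [13]. The available procedures search within a user-supplied template or degree bound [3, 17]. To our knowledge, it has been open whether that bound can be dispensed with. We show that it cannot.

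After fixing the definitions (Section 2), we view reductions as subalgebras closed under Lie derivation, and give a lower bound on their number of generators (Section 3). We then treat reductions valid for all initial values (Section 4). In the systems we build, saving an equation amounts to choosing a direction in which the state can be shifted unobserved. The dynamics forces this direction to be constant along trajectories, and the observables impose divisibility conditions on its components. These conditions encode Diophantine equations. For a single initial value, a lattice of exponents takes the place of the direction, and we encode a rank minimization problem over the integers (Section 5). Open questions and earlier work are discussed in Section 6. The two Diophantine encodings are proved in Appendix A.

Our contributions are the following.

1. Minimality over all initial values is undecidable, for a fixed quadratic vector field and observables of degree at most four (Theorem 4.6).
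2. Minimization of quadratic initial value problems is undecidable and inapproximable, even when the observables are variables of the system (Theorem 5.5).
3. Both decision problems are recursively enumerable and complete for that class, and the degree of a reduction has no computable bound (Corollary 5.6).

Both theorems concern reductions that preserve a specified set of observables. We do not settle the case of an initial value problem in which every variable must be recovered.

## 2. Preliminaries

Let $\mathbf x=(x_1,\dots,x_N)$. A *vector field* is a tuple $F=(f_1,\dots,f_N)\in\mathbb R[\mathbf x]^N$. Its *Lie derivative* is the derivation $\mathcal L=\sum_i f_i\,\partial/\partial x_i$, which extends to rational functions. We call $F$ *quadratic* if every $f_i$ has degree at most two. Inputs to algorithms have integer coefficients.

An *initial value problem* $\Phi=(F,\mathbf x_0)$ has a unique analytic solution $\mathbf x(t)$ near $t=0$, with $\dot{\mathbf x}=F(\mathbf x)$ and $\mathbf x(0)=\mathbf x_0$. Every polynomial $p$ satisfies $\frac d{dt}p(\mathbf x(t))=(\mathcal Lp)(\mathbf x(t))$. The identities of $\Phi$ form the ideal
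$$\mathcal Z_\Phi=\{p\in\mathbb R[\mathbf x]: p(\mathbf x(t))\equiv0\},$$
which is closed under $\mathcal L$.

**Definition 2.1** (reduction). Let $O\subseteq\mathbb R[\mathbf x]$ be a finite set of *observables*. A *reduction of size $k$* of $(F,O)$ consists of $\mathbf q=(q_1,\dots,q_k)\in\mathbb R[\mathbf x]^k$ and real polynomials $G_1,\dots,G_k$ and $\rho_o$ $(o\in O)$ in $k$ variables, such that
$$\mathcal Lq_i=G_i(\mathbf q)\quad(1\le i\le k),\qquad o=\rho_o(\mathbf q)\quad(o\in O).\tag{2.1}$$
A reduction of $(\Phi,O)$ is defined in the same way, with (2.1) required only modulo $\mathcal Z_\Phi$. The *degree* of a reduction is the largest degree of the $q_i$, $G_i$ and $\rho_o$.

Thus $\mathbf y(t)=\mathbf q(\mathbf x(t))$ solves $\dot{\mathbf y}=G(\mathbf y)$, and each observable equals $\rho_o(\mathbf y(t))$. For $(F,O)$ this holds from every initial value. For $(\Phi,O)$ it holds from $\mathbf x_0$.

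**Example 2.2.** Let $\dot x_1=x_1^2x_2$, $\dot x_2=x_2$ and $O=\{x_1x_2\}$. With $q=x_1x_2$ we have $\mathcal Lq=q^2+q$, so there is a reduction of size one. No linear $q$ gives one, since $x_1x_2$ is not a polynomial in a single linear form.

Throughout, $H\subseteq\mathbb N$ is a fixed recursively enumerable set to which every such set is many-one reducible. In particular, $H$ is undecidable. We use three published results, together with Tarski's decision procedure for the real field [19].

**Fact 2.3** (Davis, Putnam, Robinson, Matiyasevich [14]). *There is an integer polynomial $P$ such that $n\in H$ if and only if $P(n,\xi_1,\dots,\xi_m)=0$ has a solution in $\mathbb Z^m$.*

**Fact 2.4** (Denef [8, §2]). *Let $K$ be a field of characteristic zero. If $X,Y\in K[T]$ satisfy $X^2-(T^2-1)Y^2=1$, then $Y(1)\in\mathbb Z$. Every integer equals $Y(1)$ for some solution in $\mathbb Z[T]$.*

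**Fact 2.5** (Boreale [4, §5]). *Given $\Phi$ with integer data and $e\in\mathbb N$, one can compute rational linear equations that define the space of polynomials of degree at most $e$ in $\mathcal Z_\Phi$.*

## 3. Algebraic characterization of reductions

Let $\mathcal P$ denote $\mathbb R[\mathbf x]$ when we reduce $(F,O)$, and $\mathbb R[\mathbf x]/\mathcal Z_\Phi$ when we reduce $(\Phi,O)$. In both cases $\mathcal L$ acts on $\mathcal P$. A subalgebra of $\mathcal P$ is *invariant* if it is closed under $\mathcal L$. By the product rule, it suffices to check this on generators.

**Lemma 3.1** (reductions as subalgebras). *A reduction of size $k$ exists if and only if some invariant subalgebra of $\mathcal P$ contains $O$ and is generated by $k$ elements.*

*Proof.* Condition (2.1) says exactly that $\mathbb R[\mathbf q]$ contains $O$ and every $\mathcal Lq_i$. ∎

A domain generated by $k$ elements contains at most $k$ algebraically independent ones. We need a second lower bound, based on quadratic terms.

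**Lemma 3.2** (counting generators). *Let $q_1,\dots,q_k$ be real polynomials whose variables include $u_1,\dots,u_\beta,w_1,\dots,w_\beta$. Let $p$ be a point with coordinates in a field $K\supseteq\mathbb R$, such that $\frac{\partial q_i}{\partial u_l}(p)=0$ for all $i,l$. For a polynomial $\varphi$ put*
$$M(\varphi)=\Big(\frac{\partial^2\varphi}{\partial w_l\,\partial u_{l'}}(p)\Big)_{1\le l,l'\le\beta}.$$
*Then the matrices $M(\varphi)$, for $\varphi\in\mathbb R[\mathbf q]$, span a $K$-space of dimension at most $k$.*

*Proof.* For $\varphi=g(\mathbf q)$, the chain rule gives
$$\frac{\partial^2\varphi}{\partial w_l\partial u_{l'}}=\sum_i(\partial_ig)(\mathbf q)\frac{\partial^2q_i}{\partial w_l\partial u_{l'}}+\sum_{i,i'}(\partial_i\partial_{i'}g)(\mathbf q)\frac{\partial q_{i'}}{\partial w_l}\frac{\partial q_i}{\partial u_{l'}}.$$
The second sum vanishes at $p$. So $M(\varphi)$ is a linear combination of $M(q_1),\dots,M(q_k)$. ∎

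Once the degree is fixed, the search for a reduction is effective.

**Proposition 3.3** (bounded degree). *Given $(F,O)$ or $(\Phi,O)$, and integers $k$ and $e$, one can decide whether there is a reduction of size $k$ and degree at most $e$.*

*Proof.* Treat the coefficients of the $q_i$, $G_i$ and $\rho_o$ as unknowns. The differences of the two sides in (2.1) have computably bounded degree. Their vanishing is a finite system of polynomial equations in the unknowns. By Fact 2.5, so is their membership in $\mathcal Z_\Phi$. Real solvability of such a system is decidable. ∎

## 4. Minimality over all initial values

### 4.1. Divisibility systems

Let $\theta=(\theta_1,\theta_2,\theta_3)$ be indeterminates.

**Definition 4.1** (divisibility system). A *divisibility system* is a list of pairs $(d_j,c_j)$, $1\le j\le J$, of vectors in $\mathbb Z[\theta]^a$. A *solution over a field $K$* is a nonzero $h\in K[\theta]^a$ such that $d_j\cdot h$ divides $c_j\cdot h$ in $K[\theta]$ for every $j$. By convention, $0$ divides only $0$.

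**Proposition 4.2.** *From $n\in\mathbb N$ one can compute a divisibility system $\Sigma_n$, with $a$ and $J$ independent of $n$ and with entries of degree at most one, such that:*

*(a) if $n\in H$, then $\Sigma_n$ has a solution $h\in\mathbb Z[\theta]^a$ over $\mathbb Q$ with $h_1=1$;*

*(b) if $\Sigma_n$ has a solution over some field of characteristic zero, then $n\in H$.*

The proof is in Appendix A.1.

### 4.2. The system and its observables

Fix a divisibility system. Choose $\beta\ge2$ so large that
$$\tfrac12\beta(\beta-1)\ \ge\ N:=5+a+3J+3J\beta.\tag{4.1}$$
Let $i$, $j$ and $l$ range over $\{1,\dots,a\}$, $\{1,\dots,J\}$ and $\{1,\dots,\beta\}$, respectively. We use the following $N$ variables:

- the *markers* $m_0$, $m_j$ and $w_{jl}$;
- the *parameters*, namely $\theta_1,\theta_2,\theta_3$ and one *rate* $r_\mu$ for each marker $\mu$;
- the *hidden variables* $z_i$, $v_j$ and $u_{jl}$.

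Each variable has a *tag*, which is a monomial in the markers. Parameters have tag $1$, a marker is its own tag, and
$$\operatorname{tag}(z_i)=m_0,\qquad\operatorname{tag}(v_j)=m_j,\qquad\operatorname{tag}(u_{jl})=m_jw_{jl}.$$
Tags extend multiplicatively to a grading of $\mathbb R[\mathbf x]$. The vector field $F$ is given by
$$\dot\theta=0,\quad\dot r_\mu=0,\quad\dot\mu=r_\mu\,\mu,\quad\dot z_i=r_{m_0}z_i,\quad\dot v_j=r_{m_j}v_j,\quad\dot u_{jl}=(r_{m_j}+r_{w_{jl}})\,u_{jl}.$$
Hence a homogeneous polynomial $\varphi$ with tag $\prod_\mu\mu^{\nu_\mu}$ satisfies
$$\mathcal L\varphi=\Big(\sum_\mu\nu_\mu r_\mu\Big)\varphi.\tag{4.2}$$

Write $z=(z_1,\dots,z_a)$. The set $O$ consists of all parameters, all markers, and the polynomials
$$\begin{aligned}
A_j&=m_0v_j-m_j\,(d_j\cdot z),\\
B_{jl}&=m_0u_{jl}-m_jw_{jl}\,(c_j\cdot z),\\
C_{jll'}&=w_{jl}u_{jl'}-w_{jl'}u_{jl}\qquad(l<l').
\end{aligned}$$

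### 4.3. From solutions to reductions

**Lemma 4.3.** *If the divisibility system has a solution $h$ over $\mathbb Q$ with $h_1=1$, then $(F,O)$ has a reduction of size $N-1$.*

*Proof.* Write $c_j\cdot h=g_j\,(d_j\cdot h)$ with $g_j\in\mathbb Q[\theta]$, and put
$$\tilde z_i=z_i-h_iz_1,\qquad\tilde u_{jl}=u_{jl}-g_jw_{jl}v_j.$$
Note that $\tilde z_1=0$. Let $\mathcal A$ be generated by the parameters, the markers, the $A_j$, the $\tilde u_{jl}$, and $\tilde z_2,\dots,\tilde z_a$. These are $N-1$ polynomials. Each is homogeneous, so $\mathcal A$ is invariant by (4.2).

It remains to express the other observables. First,
$$C_{jll'}=w_{jl}\tilde u_{jl'}-w_{jl'}\tilde u_{jl}.$$
Second, a direct expansion gives
$$B_{jl}=m_0\tilde u_{jl}+g_jw_{jl}A_j-m_jw_{jl}\,\big((c_j-g_jd_j)\cdot z\big).$$
We have $z=\tilde z+z_1h$ and $(c_j-g_jd_j)\cdot h=0$. So $z$ may be replaced by $\tilde z$ in the last term. Thus $O\subseteq\mathcal A$, and Lemma 3.1 applies. ∎

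### 4.4. From reductions to solutions

Let $K\subseteq\mathbb R(\mathbf x)$ be the field generated over $\mathbb R$ by the rates and by the ratios $x/\operatorname{tag}(x)$, where $x$ is a hidden variable. Then $\theta$ and the markers are algebraically independent over $K$, and they generate $\mathbb R(\mathbf x)$ over $K$.

**Lemma 4.4** (constants). *The kernel of $\mathcal L$ in $\mathbb R(\mathbf x)$ is $K(\theta)$.*

*Proof.* By (4.2), $\mathcal L$ vanishes on $K(\theta)$. It acts diagonally on monomials in the markers, with distinct eigenvalues for distinct monomials.

Suppose $\mathcal L(\varphi/\psi)=0$, where $\varphi$ and $\psi$ are coprime nonzero polynomials in the markers over $K(\theta)$. From $\psi\,\mathcal L\varphi=\varphi\,\mathcal L\psi$ we see that $\psi$ divides $\mathcal L\psi$. Since $\mathcal L$ does not raise degrees in the markers, $\mathcal L\psi=\kappa\psi$ for some $\kappa\in K(\theta)$. Then also $\mathcal L\varphi=\kappa\varphi$. So $\varphi$ and $\psi$ are $K(\theta)$-multiples of the same monomial. ∎

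**Lemma 4.5.** *If $(F,O)$ has a reduction of size $k<N$, then the divisibility system has a solution over $K$.*

*Proof.* Let $\mathbf q$ be the aggregation, and let $\mathcal A=\mathbb R[\mathbf q]$.

*Step 1: an unobserved direction.* Let $\Delta$ be the $\mathbb R(\mathbf x)$-space of $\mathbb R$-derivations of $\mathbb R(\mathbf x)$ that vanish on $q_1,\dots,q_k$. It is defined by $k$ linear equations in $N$ unknowns, so $\Delta\neq0$.

Each $\delta\in\Delta$ vanishes on $\mathcal A$, hence on $O$. Define a vector $h=h(\delta)$ by $h_i=\delta(z_i)/m_0$. Since $\delta$ vanishes on parameters, markers, $A_j$ and $B_{jl}$, we get
$$\delta z_i=m_0h_i,\qquad\delta v_j=m_j\,(d_j\cdot h),\qquad\delta u_{jl}=m_jw_{jl}\,(c_j\cdot h).\tag{4.3}$$
In particular, $h$ determines $\delta$.

*Step 2: the direction can be taken constant.* If $\delta\in\Delta$, then the commutator $[\mathcal L,\delta]$ lies in $\Delta$. Indeed, $[\mathcal L,\delta]q_i=-\delta(\mathcal Lq_i)=0$, because $\mathcal Lq_i\in\mathcal A$. Moreover,
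$$[\mathcal L,\delta]z_i=\mathcal L(m_0h_i)-\delta(r_{m_0}z_i)=m_0\,\mathcal Lh_i.$$
So the vectors $h(\delta)$ form a nonzero subspace of $\mathbb R(\mathbf x)^a$ that is closed under $\mathcal L$.

Choose a nonzero $h$ in this subspace with the fewest nonzero entries, and scale it so that one entry is $1$. Then $\mathcal Lh$ has fewer nonzero entries, so $\mathcal Lh=0$. By Lemma 4.4, $h\in K(\theta)^a$. After clearing denominators we have a nonzero $h\in K[\theta]^a$. Fix this $h$ and its derivation $\delta\in\Delta$.

By (4.3), $\delta$ sends a homogeneous polynomial with tag $\omega$ into $K(\theta)\,\omega$. Distinct tags are linearly independent over $K(\theta)$. Therefore $\delta$ annihilates every homogeneous component of every $q_i$.

*Step 3: divisibility.* Suppose that $d_j\cdot h$ does not divide $c_j\cdot h$, for some $j$. Then
$$I=\{\,b\in K[\theta]: d_j\cdot h\text{ divides }b\,(c_j\cdot h)\,\}$$
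is a proper ideal. By the Nullstellensatz it has a zero $\tau\in\overline K^{\,3}$. Let $p\in\overline K^{\,N}$ be the point where $\theta=\tau$, each rate takes the value $r_\mu\in K$, and all other variables are $0$.

Fix $l$ and an entry $q$ of $\mathbf q$. The component of $q$ with tag $m_jw_{jl}$ has the form
$$b\,u_{jl}+b'\,w_{jl}v_j+b''\,w_{jl}m_j,$$
where $b,b',b''$ are real polynomials in the parameters, hence elements of $K[\theta]$. Applying $\delta$ and using (4.3), we obtain
$$b\,(c_j\cdot h)+b'\,(d_j\cdot h)=0.$$
Thus $b\in I$, and so $\frac{\partial q}{\partial u_{jl}}(p)=b(\tau)=0$.

Lemma 3.2 now applies to the variables $u_{j1},\dots,u_{j\beta},w_{j1},\dots,w_{j\beta}$. The matrices $M(C_{jll'})$ are the standard basis of the antisymmetric $\beta\times\beta$ matrices. As $C_{jll'}\in\mathcal A$, this gives $k\ge\frac12\beta(\beta-1)\ge N$ by (4.1), a contradiction. Hence $h$ is a solution. ∎

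**Theorem 4.6** (undecidability of minimality). *There are an integer $N$, a quadratic vector field $F$ in $N$ variables with integer coefficients, and a computable sequence of finite sets $O_n$ of integer polynomials of degree at most four, such that*
$$(F,O_n)\text{ has a reduction of size less than }N\iff n\in H.$$

*Proof.* Apply the construction of Subsection 4.2 to $\Sigma_n$. The field $F$ depends only on $a$, $J$ and $\beta$, hence not on $n$. If $n\in H$, use Proposition 4.2(a) and Lemma 4.3. For the converse, use Lemma 4.5 and Proposition 4.2(b). ∎

**Example 4.7.** Take $a=2$, $J=1$, $d_1=(1,0)$ and $c_1=(0,1)$. Then $h=(1,g)$ is a solution for every $g\in\mathbb Q[\theta]$. The corresponding reduction uses $z_2-gz_1$ and $u_{1l}-gw_{1l}v_1$. So this system has reductions of size $N-1$ and of arbitrarily high degree. Further divisibility conditions cut down such families, until deciding whether any member is left is as hard as deciding $H$.

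**Remark 4.8** (rational output maps). It is essential that the $\rho_o$ be polynomials. We have $m_0C_{jll'}=w_{jl}B_{jl'}-w_{jl'}B_{jl}$. So if division by $m_0$ were allowed, $N-a$ equations would suffice for every $n$. The difficulty lies in making the reduction valid on the whole state space.

## 5. Minimization of initial value problems

The preceding construction uses the parameters $\theta$ as indeterminates, which is impossible once the initial value is fixed. We now let the unknown object be a lattice.

### 5.1. Completion problems

**Definition 5.1** (completion problem). A *completion problem* is a list of cosets $c_j+S_j$, $1\le j\le J$, where $c_j\in\mathbb Z^a$ and the subgroup $S_j\subseteq\mathbb Z^a$ is given by generators. Its *value* is the least rank of a subgroup of $\mathbb Z^a$ that meets every coset.

**Proposition 5.2.** *From $n$ and $\alpha\ge1$ one can compute a completion problem whose value is $2\alpha$ if $n\in H$, and at least $3\alpha$ otherwise.*

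The proof is in Appendix A.2.

### 5.2. The initial value problem

Fix a completion problem of value $\kappa$, and an integer $\beta\ge1$. Let $\Gamma=\mathbb Z^a\times\mathbb Z^\beta\times\mathbb Z^\beta$, of rank $\varrho=a+2\beta$. Unit vectors are written $e_i$. For $\gamma\in\Gamma$, consider the following function of a variable $s$:
$$E^\gamma=\exp(\gamma_1s+\gamma_2s^2+\dots+\gamma_\varrho s^\varrho).$$
Comparing growth as $s\to+\infty$ shows that these functions are linearly independent over $\mathbb R(s)$. So $\mathcal E=\bigoplus_\gamma\mathbb R[s]E^\gamma$ is the group algebra of $\Gamma$ over $\mathbb R[s]$. We write
$$X^\chi=E^{(\chi,0,0)},\qquad U_l=E^{(0,e_l,0)},\qquad W_l=E^{(0,0,e_l)},$$
$$f=\prod_{j=1}^J(s-j),\qquad f_j=\frac f{s-j},\qquad D=f\,\frac d{ds}.$$

Put $d=J+\varrho-1$. The initial value problem $\Phi$ has one variable for each of the following functions:

1. $s,s^2,\dots,s^d$;
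2. $U_lW_{l'}$, for $1\le l,l'\le\beta$;
3. $fE^{e_i}$ and $fE^{-e_i}$, for $1\le i\le\varrho$;
4. for each $j$: $f_jU_lX^{c_j}$ and $f_jW_lX^{-c_j}$, for $1\le l\le\beta$, and $f_jX^{\pm\sigma}$, for each given generator $\sigma$ of $S_j$.

Each function $\varphi$ in items 2–4 satisfies $D\varphi=\eta_\varphi\,\varphi$ with $\eta_\varphi\in\mathbb Z[s]$ of degree at most $d$. For $i\le d$, the polynomial $Ds^i$ has degree at most $2d$. So $D$ of each listed function is an integer polynomial of degree at most two in the listed functions. These polynomials form the vector field of $\Phi$. The initial values are the values at $s=0$, which are integers.

Let $s(t)$ solve $\dot s=f(s)$ with $s(0)=0$. The solution of $\Phi$ is the list above evaluated at $s(t)$. Since $f(0)\neq0$, the values of $s(t)$ cover a neighbourhood of $0$. Hence $\mathbb R[\mathbf x]/\mathcal Z_\Phi$ is isomorphic to the subalgebra $\mathcal P\subseteq\mathcal E$ generated by the list, and $\mathcal L$ corresponds to $D$.

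The observables are the variables $s$ and $U_lW_{l'}$.

### 5.3. Upper and lower bounds

**Lemma 5.3** (upper bound). *$(\Phi,O)$ has a reduction of size $\kappa+4\beta+2$.*

*Proof.* Choose a subgroup $\Lambda\subseteq\mathbb Z^a$ of rank $\kappa$ and elements $\chi_j\in\Lambda\cap(c_j+S_j)$. Let $\Gamma'=\Lambda\times\mathbb Z^\beta\times\mathbb Z^\beta$. A basis of $\Gamma'$, together with the negative of its sum, generates $\Gamma'$ as a monoid. Call these $\kappa+2\beta+1$ elements $\gamma^{(i)}$.

By items 3 and 4, there is an integer $b$ such that $\mathcal P$ contains all of
$$g_i=f^bE^{\gamma^{(i)}},\qquad f_j^{\,b}\,U_lX^{\chi_j},\qquad f_j^{\,b}\,W_lX^{-\chi_j}.$$
Let $\mathcal A_0$ be generated by $s$ and the $g_i$. It is invariant, since $Dg_i\in\mathbb R[s]g_i$. For every $\gamma\in\Gamma'$, it contains $f^LE^\gamma$ once $L$ is large enough. Fix $L\ge b$ large enough for the finitely many exponents
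$$(\chi_j,e_l,0),\qquad(-\chi_j,0,e_l),\qquad(\chi_j-\chi_{j'},e_l,e_{l'}).$$

By the Chinese remainder theorem, choose $\varepsilon_j\in\mathbb Q[s]$ congruent to $1$ modulo $(s-j)^L$ and to $0$ modulo $(s-j')^L$ for all $j'\neq j$. Then $f^L$ divides each of
$$\varepsilon_j\varepsilon_{j'}\ \ (j\ne j'),\qquad\varepsilon_j^2-\varepsilon_j,\qquad1-\sum_j\varepsilon_j^2,\qquad D\varepsilon_j.\tag{5.1}$$
Put
$$u_l=\sum_j\varepsilon_jU_lX^{\chi_j},\qquad w_l=\sum_j\varepsilon_jW_lX^{-\chi_j}.$$
These lie in $\mathcal P$, because $f_j^{\,b}$ divides $\varepsilon_j$. Let $\mathcal A$ be generated over $\mathcal A_0$ by all $u_l$ and $w_l$. It has $\kappa+4\beta+2$ generators.

By (5.1) and the choice of $L$, we have $u_lw_{l'}-U_lW_{l'}\in\mathcal A_0$. So $\mathcal A$ contains the observables.

Similarly, $\varepsilon_ju_l-\varepsilon_jU_lX^{\chi_j}\in\mathcal A_0$, so each summand $\varepsilon_jU_lX^{\chi_j}$ of $u_l$ lies in $\mathcal A$. Applying $D$ to this summand gives an $\mathbb R[s]$-multiple of it, plus $(D\varepsilon_j)U_lX^{\chi_j}$, which lies in $\mathcal A_0$. Thus $Du_l\in\mathcal A$, and in the same way $Dw_l\in\mathcal A$. So $\mathcal A$ is invariant, and Lemma 3.1 applies. ∎

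**Lemma 5.4** (lower bound). *Every reduction of $(\Phi,O)$ has size at least $\min(\beta^2,\ \kappa+2\beta)$.*

*Proof.* Let $\mathcal A\subseteq\mathcal P$ be invariant, contain $O$, and be generated by $k$ elements. Say that $\gamma\in\Gamma$ *occurs* if $E^\gamma$ has a nonzero coefficient in some element of $\mathcal A$. Let $\Gamma'$ be the group generated by the exponents that occur, and let $\Lambda$ be its projection to $\mathbb Z^a$.

We claim that if $\gamma$ occurs, then $\pi E^\gamma\in\mathcal A$ for some nonzero $\pi\in\mathbb R[s]$. Among the elements of $\mathcal A$ with a nonzero $\gamma$-term, choose $\varphi$ with the fewest terms, and call that term $\varphi_\gamma$. Suppose $\varphi$ has another term $\psi=\pi_1E^{\gamma'}$, and write $D\psi=\pi_2E^{\gamma'}$. As $s\in\mathcal A$, the element $\pi_1D\varphi-\pi_2\varphi$ lies in $\mathcal A$. It has no $\gamma'$-term and no new exponents. Its $\gamma$-term is $\pi_1\psi\,D(\varphi_\gamma/\psi)$, which is nonzero because $\varphi_\gamma/\psi$ is not constant. This contradicts the choice of $\varphi$ and proves the claim.

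By the claim, $\mathcal A$ contains $1+\operatorname{rank}\Gamma'$ algebraically independent elements. The exponents $(0,e_l,e_{l'})$ occur, project to $0$, and span a group of rank $2\beta-1$. Hence
$$k\ge1+\operatorname{rank}\Gamma'\ge2\beta+\operatorname{rank}\Lambda.$$
If $\Lambda$ meets every coset, then $\operatorname{rank}\Lambda\ge\kappa$ and we are done.

Suppose instead that $\Lambda$ misses $c_j+S_j$. Then it also misses $-c_j+S_j$. Let $\mathrm{ev}:\mathcal E\to\mathbb R[\Gamma]$ be the ring homomorphism that evaluates the polynomial coefficients at $s=j$ and keeps the $E^\gamma$ as formal symbols. It annihilates $f$ and every $f_{j'}$ with $j'\neq j$. So $\mathrm{ev}(\mathcal P)$ is generated by the monomials
$$U_lW_{l'},\qquad U_lX^{c_j},\qquad W_lX^{-c_j},\qquad X^{\sigma}\ \ (\sigma\in S_j).$$
In this algebra the exponents of $U$ and $W$ are nonnegative, and a term $U_lX^\chi$ can appear only with $\chi\in c_j+S_j$. No such term appears in $\mathrm{ev}(\mathcal A)$, since $\chi$ would lie in $\Lambda$.

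Now also send every $X^\chi$ to $1$. This maps $\mathcal A$ onto a subalgebra of the polynomial ring $\mathbb R[U,W]$. The image is generated by $k$ polynomials with no linear term in any $U_l$, and it contains all $\beta^2$ products $U_lW_{l'}$. Lemma 3.2, applied at the origin, gives $k\ge\beta^2$. ∎

**Theorem 5.5** (undecidability of minimization).

*(a) From $n$ one can compute a quadratic initial value problem $\Phi_n$ with integer data, and a set $O_n$ of its variables, such that $(\Phi_n,O_n)$ has a reduction of size at most $80$ if and only if $n\in H$.*

*(b) Let $\epsilon>0$. No algorithm, given such a pair whose least reduction has size $k^*$, always returns a number between $k^*$ and $(3/2-\epsilon)k^*$.*

*Proof.* Apply the construction of Subsection 5.2 to the problem of Proposition 5.2. By Lemmas 5.3 and 5.4,
$$k^*\le2\alpha+4\beta+2\ \text{ if }n\in H,\qquad k^*\ge\min(\beta^2,\ 3\alpha+2\beta)\ \text{ if }n\notin H.$$
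For (a), take $\alpha=21$ and $\beta=9$. The two bounds are $80$ and $81$.

For (b), take $\beta$ divisible by $3$ and $\alpha=\beta^2/3$. The bounds are $\frac23\beta^2+4\beta+2$ and $\beta^2$, and their ratio tends to $3/2$. For large $\beta$, an algorithm as in (b) would therefore decide $H$. ∎

**Corollary 5.6** (no complete choice of templates). *For both notions of reduction in Definition 2.1, the existence of a reduction of size at most $k$ is many-one complete among recursively enumerable problems. No computable function of the input bounds the least degree of such a reduction when one exists.*

*Proof.* Running Proposition 3.3 for $e=1,2,\dots$ shows that both problems are recursively enumerable. Theorems 4.6 and 5.5 give completeness. A computable degree bound would turn this search into a decision procedure. ∎

## 6. Conclusion, further and related work

Linear aggregation admits an optimal reduction algorithm and polynomial aggregation does not, whether one initial value is considered or all of them. A search through templates of increasing degree finds a reduction whenever there is one. No algorithm can tell it when to give up.

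### 6.1. Directions for further work

Our proofs use the freedom to discard unobserved information. If every variable of an initial value problem must be recovered, the least size is the least number of generators of $\mathbb R[\mathbf x]/\mathcal Z_\Phi$. We do not know whether this number is computable. Nor do we know whether $\mathcal Z_\Phi$ itself can be computed without a degree bound. In Section 5 the identities are explicit, so our result does not depend on that question.

The constant $80$ has not been optimized. It would be useful to know for which small sizes the problem is decidable, and whether every constant approximation factor is impossible. Classes of reaction networks with a computable degree bound would also be of practical interest.

### 6.2. Related work

Our starting point is Boreale's algebraic treatment of polynomial ODEs [4], from which we take the ideal $\mathcal Z_\Phi$, its bounded-degree computation and the minimization question. Cardelli et al. [6] compute reductions induced by partitions of the variables, and Ovchinnikov et al. [15] treat general linear aggregation with observables.

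Exact nonlinear aggregation was analysed in [13]. Sankaranarayanan [17] and Boreale [3] give procedures for polynomial changes of variables within a prescribed degree. Corollary 5.6 shows that no computable choice of degree yields a smallest polynomial reduction in general. Belabbas and Chen [2] study the opposite operation, which adds variables to make a system linear.

Describing a system by the algebra generated by the Lie derivatives of its outputs is standard in realization theory; see Bartosiewicz [1] for polynomial systems. In the local analytic theory of Hermann and Krener [11], minimality is governed by rank conditions. Remark 4.8 indicates why such conditions do not detect the obstruction used here.

The arithmetic ingredients have clear precedents. Section 4 rests on Denef's theorem [8], and the undecidability of addition and divisibility in polynomial rings of several variables goes back to Pheidas [16]. Rank minimization over $\mathbb Z$ was shown undecidable by Buss, Frandsen and Shallit [5]; see also Shitov [18]. We prove the particular forms we need in the appendix. The minors $C_{jll'}$ and the products $U_lW_{l'}$ are classical invariants of the additive and multiplicative groups [10]. What we add is the way the dynamics and these invariants together make a small reduction equivalent to an arithmetic solution.

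Dickerson [9] proved that general polynomial decomposition is NP-hard. Korda [12] recently proved that Lyapunov stability of polynomial vector fields is undecidable. That result concerns long-time behaviour, whereas the systems here have explicit solutions and the difficulty is algebraic.

## Appendix A. Proofs and additional technical material

### A.1. Proof of Proposition 4.2

Let $P$ be as in Fact 2.3, and let $K$ have characteristic zero. Consider the following system over $K[\theta_1]$, in unknowns $X_i$, $Y_i$ and $V$:
$$X_i^2-(\theta_1^2-1)Y_i^2=1\quad(1\le i\le m),\qquad P(n,Y_1,\dots,Y_m)=(\theta_1-1)V.\tag{A.1}$$
If it has a solution, then evaluation at $\theta_1=1$ and Fact 2.4 show that $n\in H$. Conversely, if $n\in H$, then Fact 2.4 gives a solution in $\mathbb Z[\theta_1]$.

Introduce a new unknown for each subexpression. This turns (A.1) into an equivalent system in unknowns $h_2,\dots,h_a$, whose equations have the forms
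$$h_i=c\ \ (c\in\{0,1,n,\theta_1\}),\qquad h_i=h_j+h_k,\qquad h_i=h_jh_k.$$
Its shape does not depend on $n$. Add an unknown $h_1$, and let $\Sigma_n$ consist of the following conditions:

- $h_1\mid h_i$, for every $i$;
- $0\mid h_i-ch_1$, for each equation $h_i=c$;
- $0\mid h_i-h_j-h_k$, for each equation $h_i=h_j+h_k$;
- $\theta_2h_1-\theta_3h_j\mid\theta_2h_k-\theta_3h_i$, for each equation $h_i=h_jh_k$.

(a) Extend a solution in $\mathbb Z[\theta_1]$ by $h_1=1$. The last kind of condition holds with quotient $h_k$, and the others are immediate.

(b) Let $h\in K[\theta]^a$ be a solution. Since $h\neq0$ and $h_1$ divides every entry, we have $h_1\neq0$. Dividing by $h_1$, we may assume $h_1=1$. Let a bar denote evaluation at $\theta_2=\theta_3=0$. The $\bar h_i$ satisfy the linear equations. For a product equation we have
$$\theta_2h_k-\theta_3h_i=g\,(\theta_2-\theta_3h_j)$$
for some $g\in K[\theta]$. Comparing the terms of degree one in $(\theta_2,\theta_3)$ gives $\bar h_k=\bar g$ and $\bar h_i=\bar g\,\bar h_j$. So $\bar h_i=\bar h_j\bar h_k$. Thus (A.1) has a solution in $K[\theta_1]$, and $n\in H$. ∎

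### A.2. Proof of Proposition 5.2

First let $\alpha=1$. By introducing unknowns for subexpressions, rewrite $P(n,\cdot)=0$ as a system in $x\in\mathbb Z^M$ consisting of affine-linear equations and product equations $x_ix_j=x_k$.

Write the elements of $\mathbb Z\times\mathbb Z\times\mathbb Z^M\times\mathbb Z^M$ as $(\lambda,\mu,\xi,\eta)$. Consider the sets defined by the following conditions:

1. $\lambda=1$, $\mu=0$, $\eta=0$;
2. $\lambda=0$, $\mu=1$, $\xi=0$;
3. $\lambda=\mu=1$, $\xi=\eta$, and $\eta$ satisfies the affine-linear equations;
4. for each product equation $x_ix_j=x_k$, the set given by $\mu=1$, $\lambda=\eta_i$, $\xi_j=\eta_k$.

Each is the set of integer solutions of a linear system. So one can test whether it is empty, and otherwise compute it as a coset. If one of them is empty, then the affine-linear equations are unsolvable, so $n\notin H$, and we output any completion problem of value $3$. Otherwise we output these cosets. The value is at least $2$, because of the first two.

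A solution $x$ gives the vectors
$$(1,0,x,0),\qquad(0,1,0,x),\qquad(1,1,x,x),\qquad(x_i,1,x_ix,x)$$
in the respective cosets. They generate a group of rank $2$.

Conversely, suppose a group of rank $2$ meets all the cosets. It contains vectors $(1,0,x,0)$ and $(0,1,0,x')$, so each of its elements has the form $(\lambda,\mu,\lambda x,\mu x')$. The third coset shows that $x=x'$ and that $x$ satisfies the affine-linear equations. A coset of the fourth kind gives $\lambda=x_i$ and $\lambda x_j=x_k$. So $x$ solves the system, and $n\in H$.

For general $\alpha$, take $\alpha$ copies of the problem on disjoint blocks of coordinates, with each coset zero outside its own block. Vectors chosen from the cosets then generate a direct sum over the blocks, so the value is multiplied by $\alpha$. ∎
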